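\documentclass{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ot}{\widetilde O}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\title{Random Access to Grammar-Compressed Strings on the Word RAM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Consider a grammar with $n$ rules that derives a string of length $L$. Bille et al.\ gave a data structure of $O(n)$ words that returns any character in time $O(\log L)$, which may be as large as $\Theta(n)$. Chen, Verbin and Yu observed that $O(\sqrt{n\log n})$ cell probes suffice with words of $\log L$ bits, and asked whether the word RAM can match this.

We show that it cannot, unless every Boolean circuit can be made polynomially shallower at polynomial cost in size. Under this hypothesis, which follows from the security of standard time-lock puzzles, the query time is $n^{1-o(1)}$ even with polynomial space.

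We also give an unconditional data structure with $O(n)$ words and query time $O(\log L/\log n+n^{0.99})$. This is always $O(n/\log n)$. For $n\le(\log L)^{1.01}$ it is $O(\log L/\log\log L)$, so logarithmic time can be beaten in linear space on highly compressible strings. The construction applies fast matrix multiplication to the carries that arise when the lengths of the symbols are added.

Finally, we prove that time $n^{1-\Omega(1)}$ in linear space is achievable if and only if random access has polynomial-size circuits of depth $n^{1-\Omega(1)}$. In particular, an unconditional version of our lower bound would separate $\mathsf P$ from $\mathsf{NC}$.
\end{abstract}

\section{Introduction}

A grammar with $n$ rules can describe a string whose length $L$ is exponential in $n$. Almost any computation on such a string needs to read single characters without expanding the grammar. Bille et al.~\cite{bille} support this in $O(n)$ words and $O(\log L)$ time. With an extra factor $\log^\eps L$ in space, the time drops to $O(\log L/\log\log L)$~\cite{bcpt,gjl}. Chen, Verbin and Yu~\cite{cvy} proved the first lower bounds. Duyster and Kociumaka~\cite{dk} recently determined the whole trade-off for words of $\log L$ bits, apart from two cases: space very close to linear, and grammars with at most $(\log L)^{2+o(1)}$ rules.

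The second case contains the worst instances in terms of $n$, and cell-probe arguments cannot settle it. Such a grammar fits into $O(n\log n/\log L)$ words, and a cell-probe algorithm may simply read it all. This gives $O(\sqrt{n\log n})$ probes for every $L$, nearly matching the lower bound $n^{1/2-\eps}$ of~\cite{cvy}. On the word RAM, nothing better than $O(n)$ was known in linear space. Which of the two bounds is the truth? The question is posed in~\cite{cvy} and again in~\cite{cording}. Duyster and Kociumaka~\cite[Section~1.3]{dk} ask whether very small grammars, say with $n=O(\log L)$, are easier on the word RAM at all.

In this paper we show that the exponent is $1$, assuming that some computations are inherently sequential (Theorem~\ref{thm:lower}). A word RAM data structure with time $O(\sqrt{n\log n})$ would turn \emph{every} circuit of size $s$ into a circuit of polynomial size and depth $O(\sqrt s\log^2s)$. Any time bound $n^{1-\eps}$ would break the time-lock puzzles of Rivest, Shamir and Wagner~\cite{rsw}.

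Small grammars are nevertheless easier, by a logarithmic factor. We obtain time $O(\log L/\log n+n^{0.99})$ in $O(n)$ words, without any hypothesis (Theorem~\ref{thm:upper}). Whether time $o(\log L)$ is possible in linear space for any $n\le L^{1-\Omega(1)}$ is the first open problem in~\cite{dk}. Our structure achieves it for $n\le(\log L)^{1.01}$. It says nothing new about less compressible strings, such as those with $L=\poly(n)$.

Our lower bound is conditional, and we show that this is hard to avoid. A polynomial improvement on the word RAM, in linear space, is \emph{equivalent} to a polynomial improvement with polynomially many processors (Theorem~\ref{thm:equiv}). It would therefore follow from $\mathsf P=\mathsf{NC}$.

The closest earlier work to our lower bound is the $\mathsf P$-completeness of random access, proved by Lifshits and Lohrey~\cite{ll} from the superincreasing subset sum problem of Karloff and Ruzzo~\cite{kr}. Our hard strings have the same shape as theirs. Writing out their runs of zeros one at a time can cost quadratically many rules, which gives nothing beyond $\sqrt n$. We need only $O(s\log s)$ rules. Reductions that preserve parallel speedup were studied by Condon~\cite{condon} and Reinhardt~\cite{reinhardt}. A gap between the cell-probe model and the conjectured RAM complexity is also known for online matrix-vector multiplication~\cite{larsen}, where the conjecture concerns total work and not depth.

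Most of the effort goes into the upper bound. As in Lehmer's gcd algorithm~\cite{lehmer}, we make many decisions using leading digits only, and then correct the position exactly. A correction is a sum of many long numbers, and we cannot afford to read them. We compute it from a small table of carries, using ideas from $p$-adic lifting~\cite{dixon} and from the baby-step giant-step method of Brent and Kung~\cite{bk}. Theorem~\ref{thm:equiv} is in the spirit of the amplification results of Lipton and Williams~\cite{lw}.

\section{Preliminaries}

Logarithms are binary, positions start at $0$, and $\Ot$ hides factors polylogarithmic in $n$.

A \emph{grammar} with $n$ rules has symbols $1,\dots,n$. Each symbol $v$ is either a terminal, which derives one bit, or a nonterminal with a rule $v\to pq$, where $p,q<v$. We write $|v|$ for the length of the string derived by $v$, so $|v|<2^n$. The last symbol derives the string $T$ of length $L$. We assume that all symbols occur in the derivation of $T$. We also assume $L\ge n$, since shorter strings can be stored explicitly.

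\begin{definition}[Grammar Random Access]
Preprocess a grammar so that, given $0\le i<L$, one can return $T[i]$.
\end{definition}

The \emph{word RAM} runs a fixed program on words of $w\ge\log L$ bits. It has loads, stores, branches, comparisons, bitwise operations, shifts and the four arithmetic operations. Queries may use scratch memory, which we include in our space bounds. Preprocessing time is unrestricted unless stated otherwise. A randomized structure may err with probability $1/3$ on each query.

A \emph{circuit} has Boolean gates of fan-in at most two, and its size counts all nodes, including the inputs. A \emph{majority circuit} has NOT gates and AND, OR and majority gates of unbounded fan-in. A majority circuit of size $Z$ and depth $D$ can be converted into a circuit of size $\poly(Z)$ and depth $O(D\log Z)$.

\begin{definition}[Sequentiality Hypothesis]
There are no constants $c$ and $\delta>0$ such that every single-output circuit of size $s$ is equivalent to a circuit of size $O(s^c)$ and depth $O(s^{1-\delta})$.
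\end{definition}

The known general depth reductions save only a logarithmic factor~\cite{pv,williams}. Suppose that the hypothesis fails for some $\delta$. On $\lambda$-bit numbers, the function $(x,M)\mapsto x^{2^k}\bmod M$ has circuits of size $O(k\lambda^2)$. For $k\ge\lambda^{4/\delta}$, it would then have circuits of size $\poly(k)$ and depth $O(k^{1-\delta/2})$. Thus the hypothesis follows from the security of the repeated-squaring puzzle~\cite{rsw} against non-uniform attackers with polynomially many processors. In the same way, it follows if the iteration of some polynomial-time hash function admits no such speedup.

\section{Lower Bound for Grammar Random Access}

In Section~\ref{sec:red} we encode a circuit as a grammar. In Section~\ref{sec:ram} we turn a query algorithm back into a circuit, whose depth is governed by the query time. Section~\ref{sec:together} combines the two.

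\subsection{Reduction from Circuits}\label{sec:red}

The position serves as the memory of the computation. It has one octal digit for each node of the circuit, and descending into a child subtracts from the digits of later gates.

\begin{lemma}\label{lem:grammar}
Let $C$ be a circuit with $s$ nodes, all of which lead to the output, and whose gates are all NAND gates. There is a grammar with $O(s\log s)$ rules deriving a string $T$ of length $8^s$, and a map $\xi\mapsto i(\xi)$, such that $T[i(\xi)]=C(\xi)$ for every input $\xi$. Each bit of $i(\xi)$ is a constant or a bit of $\xi$.
\end{lemma}

\begin{proof}
Number the nodes $0,\dots,s-1$ so that wires go from larger to smaller numbers. The output is node $0$. Let $m_{v,u}\in\{0,1,2\}$ be the number of wires from $v$ to $u$, and put $\alpha_v=\sum_{u<v}2m_{v,u}8^u<8^v$. Define $X_0=00101000$ and
\[
X_v=X_{v-1}\;0^{8^v+\alpha_v}\;X_{v-1}\;0^{8^v}\;X_{v-1}\;0^{3\cdot8^v-\alpha_v}.
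\]
Then $|X_v|=8^{v+1}$, and the three copies of $X_{v-1}$ start at $0$, $2\cdot8^v+\alpha_v$ and $4\cdot8^v+\alpha_v$. Let $T=X_{s-1}$.

Fix $\xi$. For $u\le v$ we define a counter $c_u^v\in\{0,1,2\}$. If $u$ is an input, $c_u^v=\xi_u$. If $u$ is a gate, $c_u^v$ is $2$ minus the number of wires into $u$ from nodes that are larger than $v$ and have value $1$. In both cases, node $v$ has value $1$ exactly when $c_v^v>0$. Put
\[
p_v=\sum_{u\le v}2c_u^v8^u<8^{v+1},\qquad i(\xi)=p_{s-1}.
\]
The octal digits of $i(\xi)$ are $4$ at the gates and $2\xi_u$ at the inputs, as required.

If node $v\ge1$ has value $0$, then $p_{v-1}=p_v$. If it has value $1$, then $p_{v-1}=p_v-(2c_v^v8^v+\alpha_v)$. Either way, $p_v$ is position $p_{v-1}$ of one of the copies of $X_{v-1}$. Hence $T[i(\xi)]=X_0[2c_0^0]=C(\xi)$.

It remains to derive the runs of zeros. With $O(s)$ rules we obtain the runs of length $d\cdot8^j$ for all $1\le d\le7$ and $j<s$. With $O(s)$ more, we obtain the run of length $\sum_{j\in I}7\cdot8^j$ for every dyadic interval $I\subseteq[0,s)$. Let $f_v$ be the fan-out of $v$. The number $\alpha_v$ has at most $f_v$ nonzero digits, so $0^{8^v+\alpha_v}$ costs $O(f_v+1)$ rules. For the last run, write
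\[
3\cdot8^v-\alpha_v=2\cdot8^v+1+(8^v-1-\alpha_v).
\]
All but at most $f_v$ of the $v$ digits of the last term equal $7$. The sevens form at most $f_v+1$ intervals, each a union of $O(\log s)$ dyadic intervals. Since $\sum_vf_v\le2s$, the total is $O(s\log s)$ rules.
\end{proof}

\begin{example}
Let $C=\mathrm{NAND}(\xi_2,\xi_1)$. Then $\alpha_1=\alpha_2=2$ and $i(\xi)=128\xi_2+16\xi_1+4$. The copies of $X_1$ in $X_2$ start at $0,130,258$, and those of $X_0$ in $X_1$ start at $0,18,34$. On input $(1,1)$ the successive positions are $148,18,0$, and we read $X_0[0]=0$. On input $(1,0)$ they are $132,2,2$, and we read $X_0[2]=1$.
\end{example}

\subsection{From Data Structures to Circuits}\label{sec:ram}

The following standard simulation is the step that has no analogue in the cell-probe model.

\begin{lemma}\label{lem:ram}
Suppose that a possibly randomized word RAM structure of $S$ words answers queries to $T$ in time $t\ge1$. Then $i\mapsto T[i]$ has a majority circuit of size $\poly(S,w,t)$ and depth $O(t)$.
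\end{lemma}

\begin{proof}
First fix all random choices, and hardwire the initial memory. Represent a configuration by the program counter, the registers, and the list of address--value pairs written so far. A load selects the latest write to its address if there is one, and the initial contents otherwise. This takes constant depth. Every other instruction also has polynomial-size majority circuits of constant depth~\cite{hab}. Composing $t$ steps gives the circuit.

For a randomized structure, take the majority of $O(\log L)$ independent copies. By the Chernoff bound and a union bound, some fixing of their random choices is correct at all $L$ positions.
\end{proof}

\subsection{Putting it Together}\label{sec:together}

\begin{theorem}\label{thm:lower}
Suppose that grammar random access has a possibly randomized word RAM structure with $\poly(n)$ words of at most $\poly(n)$ bits, and with nondecreasing query time $t(n,L)$. Then every single-output circuit of size $s$ is equivalent to a majority circuit of size $\poly(s)$ and depth $O\big(t(O(s\log s),2^{O(s)})\big)$.

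Under the sequentiality hypothesis, the query time is therefore not $O(n^{1-\eps})$, and not $O((\log L)^{1-\eps})$, for any constant $\eps>0$. This remains true for grammars with $n=O(\log L)$.
\end{theorem}

\begin{proof}
Rewrite the circuit with $O(s)$ NAND gates, remove the nodes that do not lead to the output, and apply Lemma~\ref{lem:grammar}. We may assume $t\le s$, since otherwise the original circuit will do. Apply Lemma~\ref{lem:ram} to the structure built for this grammar, and feed it $i(\xi)$. This proves the first claim.

Time $O(n^{1-\eps})$ would give circuits of polynomial size and depth $O((s\log s)^{1-\eps}\log s)$, contrary to the hypothesis. The same holds for time $O((\log L)^{1-\eps})$, since $\log L\le n$. To ensure $n=O(\log L)$, append $2^n$ zeros to $T$ using $O(n)$ further rules.
\end{proof}

\section{Upper Bound for Highly Compressible Strings}

The known way to beat $O(\log L)$ is to store many precomputed offsets for each symbol~\cite{bcpt,dk}. In linear space this is affordable only if the offsets are much shorter than a word. We therefore reduce a query to queries on small grammars, in which all numbers are short. We describe the reduction as a circuit, and later evaluate it $w$ gates at a time.

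In this section a terminal may also derive the empty string. Let $\Lambda(G)$ be the largest length of a symbol of $G$. Every nonterminal $v\to pq$ has a left \emph{edge} to $p$ and a right edge to $q$. A \emph{state} is a pair $(v,x)$ with $0\le x<|v|$. One \emph{step} from it goes left to $(p,x)$ if $x<|p|$, and right to $(q,x-|p|)$ otherwise. The \emph{walk} from a state repeats this until it reaches a terminal.

\begin{definition}[Walk Problem]
For a fixed grammar, given a state, output the set of edges of its walk as a bit vector.
\end{definition}

\subsection{Summing Lengths}

The lengths of all symbols can occupy $\Theta(n^2)$ bits. We first show how to add up any selection of them with far fewer operations.

\begin{lemma}\label{lem:sum}
For every grammar with $n$ symbols, there is a circuit of size $O(n^{1.69})$ and depth $O(n^{0.92})$ that maps $a\in\{0,\dots,n\}^n$ to $\sum_va_v|v|$.
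\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt n\rceil$, and assume that $n$ is large enough that $n^2\le2^r$. Let $A_{v,u}$ be the number of edges from $v$ to $u$. For $0\le j\le r$, let $h_j$ be the vector with entries $\lfloor|v|/2^{jr}\rfloor$. Note that $h_r=0$. The vector
\[
c_j=(I-A)h_j
\]
has entries in $\{0,1\}$. For a terminal this is clear, and for $v\to pq$ the entry is the carry into bit $jr$ in the addition $|p|+|q|$. The vectors $c_j$ are hardwired.

The matrix $I-A$ is unitriangular. Put $y=(I-A^{\mathsf T})^{-1}a$ and $\sigma_j=\langle a,h_j\rangle$. Then
\[
\sigma_j=\langle y,c_j\rangle .
\]
We want $\sigma_0$, and it is enough to know all the $\sigma_j$ modulo $2^{2r}$. Indeed,
\[
d_j=\sigma_j-2^r\sigma_{j+1}=\langle a,h_j\bmod2^r\rangle
\]
lies in $[0,2^{2r})$, so these residues determine it, and $\sigma_0=\sum_{j<r}2^{jr}d_j$.

We first compute $y$ modulo $2^{2r}$ from $y=a+A^{\mathsf T}y$. Cut the symbols into consecutive groups of $\beta=\lceil n^{0.09}\rceil$, and handle the groups in decreasing order. For each group, add the contributions of the earlier groups to $a$. This costs $O(nr)$ gates overall, since there are at most $2n$ edges. Then multiply by the inverse of the group's diagonal block of $I-A^{\mathsf T}$. The entries of this inverse count paths within the group, so they have $O(\beta)$ bits. Hence each of the $\beta$ results is a sum of $O(\beta^2)$ shifted numbers of $2r$ bits. With carry-save addition, a group takes depth $O(\log n)$. The total size is $O(n\beta^2r)=O(n^{1.68})$, and the total depth is $O(n^{0.91}\log n)$.

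Now let $Y$ be the $n\times2r$ matrix of the bits of $y\bmod2^{2r}$, and let $K$ be the $r\times n$ matrix with rows $c_0,\dots,c_{r-1}$. Then $\sigma_j\equiv\sum_k2^k(KY)_{j,k}\pmod{2^{2r}}$. The product $KY$ splits into $2r$ products of $r\times r$ matrices. For these we use a fixed recursive bilinear algorithm over $\mathbb Q$ with exponent at most $2.376$~\cite{cw}. After clearing denominators, all its intermediate values have $O(\log n)$ bits. This takes size $\Ot(r^{3.376})=O(n^{1.69})$ and polylogarithmic depth. Assembling the $\sigma_j$, the $d_j$ and $\sigma_0$ takes size $\Ot(n^{1.5})$ and logarithmic depth.
\end{proof}

\subsection{Reduction to Small Grammars}

An \emph{oracle gate} for a grammar $H$ solves the walk problem of $H$. It counts as one towards the depth, and its input and output wires count towards the size. In our circuits, oracle gates receive valid states whenever the input is a valid state.

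\begin{lemma}\label{lem:round}
Let $G$ have at most $N\le O(n)$ symbols, and let $1\le b\le N$. There are $m\le\lceil N/b\rceil$ grammars $H_1,\dots,H_m$, each with at most $8b$ symbols, such that
\[
\sum_i\log\Lambda(H_i)\le\log\Lambda(G)+m\log(6b).
\]
Moreover, the walk problem of $G$ has a circuit of size $\Ot(N^{1.69}\cdot N/b)$ and depth $\Ot(N^{0.92}\cdot N/b)$ with one oracle gate for each $H_i$.
\end{lemma}

\begin{proof}
Renumber the symbols by nondecreasing length, keeping children before parents. Cut the nonterminals of positive length into consecutive \emph{windows} of at most $b$ symbols. The circuit treats the windows in decreasing order. For a window $W$, it receives a state $(v,x)$. If $v\in W$, it follows the walk to the first state outside $W$ and records the edges used. If $v\notin W$, it runs on a fixed valid state and discards the outcome. So assume $v\in W$.

Let $\theta$ and $\theta'$ be the smallest and largest lengths in $W$. Every child of a symbol of $W$ that lies outside $W$ has length at most $\theta$.

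\paragraph{The small grammar.}
Let $U$ be the largest power of two not exceeding $\max\{1,\theta/(b+2)\}$. Then $U\le\theta<(2b+4)U$. Put $\lambda(u)=\lfloor|u|/U\rfloor$.

The grammar $H$ has symbols $E_0,\dots,E_{2b+3}$, where $E_j$ derives $0^j$. For a child $p$ outside $W$, let $p'$ denote $E_{\lambda(p)}$. For each $u\in W$ with rule $u\to pq$, the grammar $H$ has the two rules
\[
u'\to p'\,\hat u,\qquad \hat u\to q'\,E_\kappa,\qquad\text{where }\kappa=\lambda(u)-\lambda(p)-\lambda(q)\in\{0,1\}.
\]
By induction, $|u'|=\lambda(u)$. There are at most $4b+4\le8b$ symbols, and $\Lambda(H)\le6b\,\theta'/\theta$. The product of the ratios $\theta'/\theta$ over all windows is at most $\Lambda(G)$. This gives the first claim.

\paragraph{Checking a guess.}
Let $P$ be a path of edges through symbols $v=u_0,u_1,\dots,u_k$, with $u_0,\dots,u_{k-1}\in W$. Let $o_j$ be the total length of the left children skipped by the first $j$ edges. The intervals $[o_j,o_j+|u_j|)$ are nested. The $j$-th of them contains $x$ exactly when the walk begins with the first $j$ edges of $P$.

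To \emph{advance along $P$}, find the largest such $j$ and move to the state $(u_j,x-o_j)$. If $u_j\in W$, make one more step. This uses only edges of the true walk, whatever $P$ is.

We represent $P$ by its edge set. Its prefixes are obtained by keeping the edges that leave symbols numbered above a threshold, so we find $j$ by binary search on the threshold. Each test needs $o_j$ and $|u_j|$, and the final step needs one more length. All these are supplied by Lemma~\ref{lem:sum}. Forming its input vectors, finding the last symbol of a prefix and comparing numbers take size $\Ot(N)$ and polylogarithmic depth. Thus advancing takes size $\Ot(N^{1.69})$ and depth $\Ot(N^{0.92})$. We show that advancing twice suffices to leave $W$.

\paragraph{The first guess.}
Let $y=\min\{\lfloor x/U\rfloor,\lambda(v)-1\}$, so that $0\le x-Uy<2U$. Call the oracle on $(v',y)$, and read its walk as a path $P$ in $G$. The left edge of $u'$ stands for the left edge of $u$, and the left edge of $\hat u$ stands for the right edge of $u$. The path ends outside $W$, or it ends at some $u_k\in W$ because the walk takes the right edge of $\hat u_k$.

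Define $o'_j$ like $o_j$, with $\lambda$ in place of length. Then $o'_j\le y<o'_j+\lambda(u_j)$ and $0\le o_j-Uo'_j<bU$. Consequently, for all $j\le k$,
\begin{equation}\label{eq:near}
-bU<x-o_j<|u_j|+U.
\end{equation}
Advance along $P$, and let $(v_1,x_1)$ be the resulting state. We claim that
\begin{equation}\label{eq:end}
v_1\notin W,\qquad\text{or}\qquad x_1<\theta,\qquad\text{or}\qquad|v_1|-x_1\le\theta.
\end{equation}
If $U=1$, there is no rounding, so $P$ is the true path and $v_1\notin W$. Otherwise $(b+2)U\le\theta$. Let $j$ be the index found by the binary search.
\begin{itemize}
\item If $j<k$ and $P$ goes left at $u_j$, the walk goes right. By~\eqref{eq:near}, $x_1=x-o_{j+1}-|u_{j+1}|<U$.
\item If $j<k$ and $P$ goes right at $u_j$, the walk goes left. By~\eqref{eq:near}, $|v_1|-x_1=o_{j+1}-x<bU$.
\item If $j=k$ and $u_k\in W$, then $y=o'_k+\lambda(u_k)-1$. Therefore
\[
|u_k|-(x-o_k)<U(\lambda(u_k)+1)+Uo'_k+bU-Uy=(b+2)U.
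\]
A step never increases the distance to the right end, so $|v_1|-x_1\le\theta$.
\item If $j=k$ and $u_k\notin W$, then $v_1=u_k\notin W$.
\end{itemize}
This proves~\eqref{eq:end}.

\paragraph{The second guess.}
Suppose that $v_1\in W$ and $x_1<\theta$. Consider the path from $v_1$ that goes left if the left child is in $W$, otherwise goes right if the right child is in $W$, and otherwise stops. The position stays below $\theta$ along the walk, so the walk also goes left whenever the left child is in $W$. Hence the first step of the walk that is not on this path leaves $W$. Advancing along the path makes that step.

If instead $|v_1|-x_1\le\theta$, the walk goes right whenever the right child is in $W$, and we use the mirror-image path.

Each of these two paths leads from $v_1$ to a root in a fixed forest on $W$. Its edge set is found by comparing the preorder number of $v_1$ with the preorder interval of every subtree. This takes size $\Ot(N)$ and logarithmic depth. Summing over the windows gives the stated bounds.
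\end{proof}

A single round cannot shrink the grammar by much, since every window pays for sums over all of $G$. A constant number of rounds is enough.

\begin{lemma}\label{lem:reduce}
For every constant $\gamma\in(0,1/4]$ there is $\gamma'\in[0.995\gamma,\gamma]$ with the following property. For every grammar $G$ with $n$ symbols and some $N=\Theta(n^{\gamma'})$, the walk problem of $G$ has a circuit of size $O(n^{1.7})$ and depth $O(n/N^{0.07})$ with $O(n/N)$ oracle gates. Their grammars $H$ have at most $N$ symbols each, and
\[
\sum_H\log\Lambda(H)\le\log\Lambda(G)+O((n/N)\log n).
\]
\end{lemma}

\begin{proof}
Let $N_0=n$, $b_i=\lceil N_i^{0.995}\rceil$ and $N_{i+1}=8b_i$. In round $i$, replace every current grammar by the circuit of Lemma~\ref{lem:round} with parameters $N_i$ and $b_i$. Stop at the first $k$ with $0.995^k\le\gamma$, and put $\gamma'=0.995^k$ and $N=N_k$.

As $k$ is constant, round $i$ creates $O(n/N_{i+1})$ grammars. It adds size $\Ot(nN_i^{1.69-0.995})=O(n^{1.7})$ and depth $\Ot(nN_i^{0.92-0.995})=O(n/N^{0.07})$. It increases the sum of the logarithms by $O((n/N_{i+1})\log n)$.
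\end{proof}

\subsection{Putting it Together}

We need two tools for the word RAM. Both use standard methods and are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:pack}
Let a circuit have size $Z\le\poly(n)$, depth $D$, and $m$ oracle gates, each with at most $w/2$ inputs and at most $w/2$ outputs. Let $\log n\le w\le n$. After polynomial-time preprocessing, the word RAM evaluates the circuit on packed inputs in $\Ot(Z/w+D+m)$ time and words, in addition to one call per oracle gate.
\end{lemma}

\begin{lemma}\label{lem:small}
Let $H$ have at most $N\ge2$ symbols, and let $w\ge CN^3$ for a sufficiently large constant $C$. The walk problem of $H$ has a word RAM structure with $O(N)$ words and time $O(1+\log\Lambda(H)/\log N)$.
\end{lemma}

\begin{theorem}\label{thm:upper}
Grammar random access has a deterministic word RAM structure with $O(n)$ words of $\log L$ bits and query time
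\[
O\!\left(\frac{\log L}{\log n}+n^{0.99}\right).
\]
It can be built in polynomial time. The query time is always $O(n/\log n)$, and it is $O(\log L/\log\log L)$ when $n\le(\log L)^{1.01}$.
\end{theorem}

\begin{proof}
If $\log L\le n^{0.85}$, use the structure of Bille et al.~\cite{bille}, which has $O(n)$ words and time $O(\log L)$.

Otherwise $n^{0.85}<w\le n$. Apply Lemma~\ref{lem:reduce} with $\gamma=1/4$, so that $N$ is $\Omega(n^{0.248})$ and $O(n^{1/4})$. With $O(n)$ more gates, the circuit also outputs the terminal at the end of the walk. By Lemma~\ref{lem:pack}, we evaluate it in time and space
\[
\Ot(n^{0.85}+n/N^{0.07})=O(n^{0.99}).
\]
Since $N^3=o(w)$, Lemma~\ref{lem:small} implements the oracle gates. They occupy $O(N)\cdot O(n/N)=O(n)$ words. Their total time is
\[
\sum_HO\!\left(1+\frac{\log\Lambda(H)}{\log N}\right)=O\!\left(\frac nN+\frac{\log L}{\log n}\right).
\]
All the constructions take polynomial time. The last sentence of the theorem follows from $\log L\le n$.
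\end{proof}

\section{Optimality}

Under the sequentiality hypothesis, Theorem~\ref{thm:lower} shows that the exponent in Theorem~\ref{thm:upper} cannot be improved. A stronger hypothesis makes the bounds match up to a constant factor. Every circuit of size $s$ has a majority circuit of polynomial size and depth $O(s/\log s)$: cut it into consecutive groups of $\log s$ gates, and compute each group from its truth table. If this depth is optimal for polynomial size, then Theorem~\ref{thm:lower} gives time $\Omega(\log L/\log\log L)$ already for $n=O(\log L\log\log L)$.

We now show that depth is the only obstacle to a polynomial improvement.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] For some $\delta>0$, grammar random access has a deterministic word RAM structure with $O(n)$ words of $\log L$ bits and time $O(n^{1-\delta})$.
\item[(b)] For some $\delta>0$, it has a randomized word RAM structure with $\poly(n)$ words of at most $\poly(n)$ bits and time $O(n^{1-\delta})$.
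\item[(c)] For some $c$ and $\delta>0$, and for every grammar with $n$ rules, the function $i\mapsto T[i]$ has a circuit of size $O(n^c)$ and depth $O(n^{1-\delta})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and Lemma~\ref{lem:ram} shows that (b) implies (c). Assume (c), with $c\ge1$ and $\delta\le0.07$.

Let $H$ be a grammar with at most $N$ symbols. Fix an edge $e$ and a symbol $v$ of positive length. Make two copies of $H$. The nonempty terminals derive $0$ in the first copy and $1$ in the second. Redirect the edge $e$ of the first copy to the corresponding symbol of the second. The first copy of $v$ now derives a string that has a $1$ at position $x$ exactly when the walk from $(v,x)$ uses $e$. Removing empty symbols leaves an ordinary grammar with at most $2N$ rules, to which (c) applies. Doing this for all pairs $(e,v)$, and selecting by $v$, solves the walk problem of $H$ in size $O(N^{c+2})$ and depth $O(N^{1-\delta})$.

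Apply Lemma~\ref{lem:reduce} with $\gamma=1/(2c+2)$, and substitute these circuits for the oracle gates. The result has size $O(n^{1.7}+nN^{c+1})=O(n^{1.7})$ and depth $O(n/N^\delta)=O(n^{1-\gamma'\delta})$. If $\log L>n^{0.85}$, Lemma~\ref{lem:pack} evaluates it in time and space $\Ot(n^{0.85}+n^{1-\gamma'\delta})$. If not, we use~\cite{bille}. This proves (a).
\end{proof}

\begin{corollary}
Grammar random access has a word RAM structure with $O(n)$ words and time $n^{1-\Omega(1)}$ if either of the following holds.
\begin{enumerate}
\item $\mathsf P\subseteq\mathsf{NC}/\mathrm{poly}$.
\item For some $\delta>0$, every circuit with $s$ nodes whose gates are linear threshold functions, of arbitrary fan-in and weights, is equivalent to a circuit of size $\poly(s)$ and depth $O(s^{1-\delta})$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases we verify (c). The first is immediate, since random access is in $\mathsf P$.

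For the second, go through the symbols in decreasing order. A symbol is visited if it is the start symbol or the walk uses an edge into it. The position at a visited symbol is a linear function of the bits of $i$ and of the indicators of the earlier right edges. So one threshold gate decides which way the walk goes there, and $O(n)$ gates suffice in all.
\end{proof}

Thus a polynomial improvement follows from a speedup of all threshold circuits, and it implies a speedup of all circuits of fan-in two. We do not know whether these two speedups are equivalent.

\section{Extensions and Variants}

\subsection{Bit Complexity}

Following the walk one step at a time takes up to $\Theta(n^2)$ bit operations. The reduction above improves this without any hypothesis.

\begin{corollary}
For every grammar with $n$ rules, the function $i\mapsto T[i]$ has a circuit of size $O(n^{1.7})$, which can be built in polynomial time.
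\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:reduce} with $\gamma=1/4$. Replace each oracle gate by the circuit of size $O(N^2)$ that makes one comparison and one subtraction per symbol. This adds $O(nN)$ gates.
\end{proof}

\subsection{LZ-based Compression and Parallel Queries}

A string with a grammar of $n$ rules has an LZ77 parsing with $z=O(n)$ phrases~\cite{charikar}. Hence, under the sequentiality hypothesis, Theorem~\ref{thm:lower} also rules out time $O(z^{1-\eps})$ for LZ77 with $\poly(z)$ words of at most $\poly(z)$ bits.

Lemma~\ref{lem:ram} extends to polynomially many processors that share memory, since this only lengthens the list of writes by a polynomial factor. So the lower bounds of Theorem~\ref{thm:lower} hold for parallel query time as well.

\begin{thebibliography}{99}
\bibitem{bcpt} D. Belazzougui, P.H. Cording, S.J. Puglisi, Y. Tabei. Access, rank, and select in grammar-compressed strings. ESA, 2015.
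\bibitem{benes} V.E. Bene\v s. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem{bille} P. Bille, G.M. Landau, R. Raman, K. Sadakane, S.R. Satti, O. Weimann. Random access to grammar-compressed strings and trees. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{bk} R.P. Brent, H.T. Kung. Fast algorithms for manipulating formal power series. \emph{J. ACM} 25, 1978.
\bibitem{charikar} M. Charikar et al. The smallest grammar problem. \emph{IEEE Trans. Inf. Theory} 51, 2005.
\bibitem{cvy} S. Chen, E. Verbin, W. Yu. Data structure lower bounds on random access to grammar-compressed strings. arXiv:1203.1080, 2012. Conference version by Verbin and Yu, CPM, 2013.
\bibitem{condon} A. Condon. A theory of strict P-completeness. \emph{Comput. Complexity} 4, 1994.
\bibitem{cw} D. Coppersmith, S. Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.} 9, 1990.
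\bibitem{cording} P.H. Cording. Optimal time random access to grammar-compressed strings in small space. arXiv:1410.4701, 2014.
\bibitem{dixon} J.D. Dixon. Exact solution of linear equations using $p$-adic expansions. \emph{Numer. Math.} 40, 1982.
\bibitem{dk} A. Duyster, T. Kociumaka. Random access in grammar-compressed strings: optimal trade-offs in almost all parameter regimes. ICALP, 2026. arXiv:2602.10864.
\bibitem{fw} M.L. Fredman, D.E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{gjl} M. Ganardi, A. Je\.z, M. Lohrey. Balancing straight-line programs. \emph{J. ACM} 68, 2021.
\bibitem{hab} W. Hesse, E. Allender, D.A.M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. Syst. Sci.} 65, 2002.
\bibitem{kr} H.J. Karloff, W.L. Ruzzo. The iterated mod problem. \emph{Inf. Comput.} 80, 1989.
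\bibitem{larsen} K.G. Larsen, R. Williams. Faster online matrix-vector multiplication. SODA, 2017.
\bibitem{lehmer} D.H. Lehmer. Euclid's algorithm for large numbers. \emph{Amer. Math. Monthly} 45, 1938.
\bibitem{ll} Y. Lifshits, M. Lohrey. Querying and embedding compressed texts. MFCS, 2006.
\bibitem{lw} R.J. Lipton, R. Williams. Amplifying circuit lower bounds against polynomial time, with applications. \emph{Comput. Complexity} 22, 2013.
\bibitem{pv} M.S. Paterson, L.G. Valiant. Circuit size is nonlinear in depth. \emph{Theor. Comput. Sci.} 2, 1976.
\bibitem{reinhardt} K. Reinhardt. Strict sequential P-completeness. STACS, 1997.
\bibitem{rsw} R.L. Rivest, A. Shamir, D.A. Wagner. Time-lock puzzles and timed-release crypto. Technical report MIT/LCS/TR-684, 1996.
\bibitem{valiant} L.G. Valiant. Universal circuits. STOC, 1976.
\bibitem{williams} R. Williams. Parallelizing time with polynomial circuits. \emph{Theory Comput. Syst.} 48, 2011.
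\end{thebibliography}

\appendix

\section{Remaining Proofs for the Word RAM}\label{app}

The first proof routes values recursively, as in constructions of universal circuits~\cite{valiant}.

\begin{proof}[Lemma~\ref{lem:pack}]
Rewrite the circuit with NAND gates, oracle gates and fan-out at most two. The size becomes $O(Z)$ and the depth $O(D\log Z)$. Let $w'$ be the power of two in $(w/2,w]$. Cut the inputs, and the NAND gates of each level, into \emph{batches} of at most $w'$ nodes. Each oracle gate forms its own batch. This gives $M=\Ot(Z/w+D+m)$ batches, which we list in topological order. Each batch has two operand words, initially zero, and a result word.

We evaluate a range of batches recursively. A single batch takes one bitwise NAND or one oracle call, or nothing if it holds inputs. For a range of $k>1$ batches, we evaluate the first half, deliver its results to the operands in the second half, and evaluate the second half.

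Each result bit has at most two destinations, so a delivery consists of two fixed partial injections. Extend each of them to a permutation of $K=O(kw')$ bits, where $K\ge w'$ is a power of two. A Bene\v s network~\cite{benes} realizes this permutation in $O(\log K)$ layers. Each layer exchanges chosen pairs of bits at a common distance $2^i$. With stored masks, a layer takes $O(k)$ word operations, using shifts if $2^i<w'$ and exchanges between words otherwise. Finally we mask the permuted bits and OR them into the operand words.

In total there are $O(M\log M\log(Mw))$ operations. We store them with their masks, and the query interprets this list.
\end{proof}

The second proof jumps several levels of the parse tree at once, as in~\cite{bcpt,dk}.

\begin{proof}[Lemma~\ref{lem:small}]
Let $v$ be a nonterminal of positive length. Starting from $v$, expand every occurrence of a nonterminal that is longer than $|v|/N$. The expanded nodes without an expanded child cover disjoint substrings, so there are fewer than $N$ of them. The depth is at most $N$. Hence at most $N^2$ nodes are expanded, and the resulting tree has at most $N^2+1$ leaves.

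For each nonempty leaf, from left to right, store its offset in $v$, its symbol, and the set of edges leading to it. Each item has $O(N)$ bits, so the three lists fit into three words.

Given $(v,x)$, we find the last offset that is at most $x$ in constant time by parallel comparison~\cite{fw}. That is, we replicate $x$ by a multiplication, subtract the packed offsets with a guard bit in each field, and count the surviving guard bits by another multiplication. We then extract the data of that leaf, subtract its offset from $x$, OR its edge set into the output, and continue from its symbol.

Each jump reaches a terminal or divides the length by at least $N$. So there are at most $1+\log\Lambda(H)/\log N$ jumps.
\end{proof}

\end{document}
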